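\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Einstein's viscosity formula from Pythagoras' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'erard-Varet and H\"ofer proved Einstein's effective viscosity formula for
deterministic suspensions of rigid balls under mild separation assumptions.
We give a short proof of their theorem, with a better rate and a larger range
of exponents. A second difference of Einstein's one-ball flow with respect to
the squared radius has compact support. This gives explicit correctors with
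disjoint supports, and Pythagoras' theorem then replaces all estimates of
interactions between particles.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Write $B_s=\{x\in\R^3:|x|<s\}$. Fix $\lambda>0$. For each $n\ge2$ consider $n$
balls $x_i+B_r$ in a fixed compact set. The centres depend on $n$, and
$r=r_n$ is given by $n|B_r|=\lambda$. The assumptions of \cite{GH} are
\begin{align}
&\frac1n\sum_i\delta_{x_i}\rightharpoonup\rho\,dx
  \quad\text{as measures, with }\rho\in L^\infty(\R^3),\tag{A0}\label{A0}\\
&|x_i-x_j|\ge Mr\quad\text{for all }i\ne j,\tag{B1}\label{B1}\\
&\#\{i:\ \exists j\ne i,\ |x_i-x_j|\le\eta n^{-1/3}\}\le C_0\,\eta^\alpha n
  \quad\text{for all }\eta>0.\tag{B2}\label{B2}
\end{align}
Here $M>2$ and $C_0,\alpha>0$ are independent of $n$ and $\lambda$.
Note that $\rho\,dx$ is a probability measure.

Let $D$ denote the symmetric gradient. We work in the Hilbert space
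\[
H=\{\phi\in L^6(\R^3)^3:\ \nabla\phi\in L^2,\ \dv\phi=0\},\qquad
\ip\psi\phi=\int\nabla\psi:\nabla\phi=2\int D\psi:D\phi,
\]
with norm $\|\cdot\|$. The fields that are rigid motions in each particle form
the closed subspace
\[
H_n=\{\phi\in H:\ D\phi=0\text{ in }x_i+B_r\text{ for all }i\}.
\]
Let $f\in L^1\cap L^\infty(\R^3)$ and let $f_n\to f$ in $L^{6/5}(\R^3)$.
Dividing the forces by the viscosity of the fluid, we may take this viscosity
to be $1$. The velocity $u_n$ of the suspension solves the Stokes equations
with force $f_n$ outside the balls, is rigid in each ball, and satisfies the
balance of force and torque on each ball. In weak form,
\begin{equation}\label{un}
u_n\in H_n,\qquad \ip{u_n}\phi=\int f_n\cdot\phi\quad\text{for all }\phi\in H_n.
\end{equation}
Einstein's approximation $u_E$ solves the Stokes equations with viscosity
$1+\frac52\lambda\rho$:
\begin{equation}\label{uE}
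u_E\in H,\qquad \ip{u_E}\phi+5\lambda\int\rho\,Du_E:D\phi=\int f\cdot\phi
\quad\text{for all }\phi\in H.
\end{equation}
Both problems are well posed by the Lax--Milgram lemma, and $(u_n)$ is bounded
in $H$.

\subsection{Previous results}

The factor $\frac52$ is due to Einstein \cite{E}. For periodic arrays it was
justified by S\'anchez-Palencia and L\'evy and by Haines and Mazzucato; see
\cite{LS,HM}. Niethammer and Schubert \cite{NS} and Hillairet and Wu \cite{HW}
treated configurations with $|x_i-x_j|\ge cn^{-1/3}$. G\'erard-Varet and
H\"ofer removed this strong separation assumption.

\begin{known}[{\cite[Theorem 1 and Remark 2]{GH}}]
Assume \eqref{A0}, \eqref{B1} and \eqref{B2}. Let
$p_{\min}=1+\frac{\alpha}{6+\alpha}$, $1<p<p_{\min}$ and
$1\le q<\frac{3p_{\min}}{3-p_{\min}}$. For every weak accumulation point $u$ of
$(u_n)$ in $H$ and every compact set $K$,
\[
\|\nabla(u-u_E)\|_{L^p(\R^3)}+\limsup_{n\to\infty}\|u_n-u_E\|_{L^q(K)}
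=O(\lambda^{1+\delta})\quad\text{as }\lambda\to0,
\]
where $\delta=\frac1t-\frac6{6+(2-t)\alpha}>0$ and
$t=\max\{p,\frac{3q}{3+q}\}$.
\end{known}

Their proof develops the strategy of \cite{G}. It introduces an auxiliary
many-particle boundary value problem and splits the particles into good and bad
ones. It bounds the long-range interactions by truncated singular integrals,
controls a remainder with the Bogovskii operator and Korn's inequality, and
finally optimizes the splitting.

To my knowledge, the simplest later approach is the variational proof of
Duerinckx and Gloria \cite[Chapter~2]{DG}; see also \cite{DG2} for
conductivity. It compares the energy with those of one-particle Dirichlet and
Neumann problems on Voronoi cells, which are then estimated by elliptic
regularity. It allows general shapes and weaker separation than \eqref{B1}.
However, it concerns the homogenized tensor of a stationary ergodic suspension.
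It needs a homogenization theorem to reach the velocities, and it does not
cover the arbitrary configurations of Theorem~A.

\subsection{What is new}

Set
\[
R_i=\frac12\min_{j\ne i}|x_i-x_j|,\qquad
\eps_i=\Big(\frac r{R_i}\Big)^3,\qquad
\kappa=\limsup_{n\to\infty}\frac1n\sum_i\eps_i .
\]
The \emph{cells} $x_i+B_{R_i}$ are disjoint. Under \eqref{B1} we have
$R_i\ge Mr/2$, so $\eps_i<1$.

\begin{theorem}\label{main}
Assume \eqref{A0} and \eqref{B1}. Let $1<p\le2$, and let
$1\le q\le\frac{3p}{3-p}$ with $q<6$. For every weak accumulation point $u$ of
$(u_n)$ in $H$ and every compact set $K$,
\begin{align}
\|\nabla(u-u_E)\|_{L^p(\R^3)}&\le C\,(\lambda\kappa^{1/p}+\lambda^2),\label{grad}\\
\limsup_{n\to\infty}\|u_n-u_E\|_{L^q(K)}&\le C'(\lambda\kappa^{1/p}+\lambda^2).\label{vel}
\end{align}
Here $C$ depends only on $M$, $p$, $\|\rho\|_{L^\infty}$ and
$\|f\|_{L^1\cap L^\infty}$, and $C'$ also depends on $q$ and $K$.
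If moreover \eqref{B2} holds and $\lambda\le\frac12$, then, with
$\beta=\min\{1,\alpha/3\}$,
\begin{equation}\label{kappa}
\kappa\le C(C_0,\alpha)\times
\begin{cases}\lambda^{\beta}&\text{if }\alpha\ne3,\\
\lambda|\log\lambda|&\text{if }\alpha=3.\end{cases}
\end{equation}
\end{theorem}

This contains Theorem~A with a strictly better rate. Indeed, for $p,q,t$ as in
Theorem~A we have $1<p\le t<2$ and $q\le\frac{3t}{3-t}$. Apply \eqref{grad}
with exponent $p$ and \eqref{vel} with exponent $t$, and note that
\[
\delta=\frac1t\Big(1-\frac{6t}{6+(2-t)\alpha}\Big)
\le\frac1t\cdot\frac{\alpha}{6+\alpha}<\frac\beta t\le\frac\beta p<1 .
\]
For example, in the Poisson-type case $\alpha=3$, Theorem~A requires
$p<\frac43$ and $q<\frac{12}5$, and its exponent $\delta$ is below $\frac13$.
Theorem~\ref{main} allows $p\le2$ and $q<6$, and bounds the gradient by
$C\lambda(\lambda|\log\lambda|)^{1/p}$.

The main contribution is the proof, which rests on two observations.
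\begin{enumerate}
\item A combination of three concentric copies of Einstein's flow vanishes
outside the cell. The resulting correctors are orthogonal to each other, and
their energy is explicit.
\item The sum of the correctors is almost orthogonal to $H_n$. By Pythagoras'
theorem, its energy exceeds that of the true disturbance flow only by the
square of this defect.
\end{enumerate}
No sum over pairs of particles appears. There is no splitting of the particles,
no auxiliary boundary value problem, no Bogovskii operator, no Korn inequality
on the particles and no homogenization theory.

Several ingredients are borrowed. The use of orthogonal projections for
\eqref{un} comes from the method of reflections; see \cite{NS,H}. Trial flows
confined to disjoint spherical cells go back to Simha \cite{S} and to Keller,
Rubenfeld and Molyneux \cite{KRM}. Nearest-neighbour distances also govern the
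error in \cite[Chapter~2]{DG}. Lemma~\ref{einstein} below is classical and is
used in \cite{GH}; we derive it from a biharmonic potential, in the manner of
Eshelby \cite{Es}.

\subsection{Standard facts}

We use only the following textbook results \cite{Ga,St}. None of them involves
particles.
\begin{itemize}
\item[(F1)] Smooth compactly supported divergence-free fields are dense in $H$.
The restriction $H\to L^q(K)$ is compact for $q<6$. If $h\in L^6(\R^3)$ and
$1<p<3$, then $\|h\|_{L^{3p/(3-p)}}\le C_p\|\nabla h\|_{L^p}$.
\item[(F2)] For $g\in L^{6/5}$, the field $h\in H$ defined by
$\ip h\phi=\int g\cdot\phi$ for all $\phi\in H$ is $\mathcal U*g$, where
$\mathcal U(x)=\frac1{8\pi}\big(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\big)$.
If $g=-\dv G$ for a matrix field $G\in C_c^\infty$, then $h$ is smooth and
$\|\nabla h\|_{L^s}\le C_s\|G\|_{L^s}$ for $1<s<\infty$, by the boundedness of
the Riesz transforms.
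\end{itemize}
The last inequality is used once, and is just the energy estimate when $p=2$.

\section{One ball}\label{one}

In Sections \ref{one} and \ref{many}, constants $C$ depend only on $M$.
The letters $S,T$ denote symmetric trace-free matrices. For $s>0$ define
\[
\Phi_s(x)=\begin{cases}
\dfrac{|x|^4}{120}-\dfrac{s^2|x|^2}{12}-\dfrac{s^4}8,&|x|\le s,\\[3mm]
-\dfrac{s^3|x|}6-\dfrac{s^5}{30|x|},&|x|\ge s,
\end{cases}
\qquad
W_s^S=5\big(S\nabla\Delta\Phi_s-\nabla(S:\nabla^2\Phi_s)\big).
\]

\begin{lemma}[Einstein's flow]\label{einstein}
The field $W_s^S$ belongs to $H$, equals $Sx$ in $B_s$, and satisfies
\begin{equation}\label{five}
\ip{W_s^S}\phi=5\int_{B_s}S:D\phi\quad\text{for all }\phi\in H.
\end{equation}
\end{lemma}

\begin{proof}
At $|x|=s$, the radial derivatives of orders $0,1,2,3$ of both expressions for
$\Phi_s$ are $-\frac{s^4}5,\,-\frac{2s^3}{15},\,-\frac{s^2}{15},\,\frac s5$.
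Hence $\Phi_s\in W^{4,\infty}_{\rm loc}$ and $\Delta^2\Phi_s=1_{B_s}$.
So $W_s^S$ is locally Lipschitz. It is divergence-free by its definition, and
$W_s^S=O(|x|^{-2})$, $\nabla W_s^S=O(|x|^{-3})$ at infinity.
Thus $W_s^S\in H$.

Up to a gradient, $-\Delta W_s^S$ equals $-\dv(5S1_{B_s})$. This gives
\eqref{five} for divergence-free test fields, and then for all $\phi\in H$ by
density.

Finally, in $B_s$ we have $\nabla\Delta\Phi_s=x/3$ and
$S:\nabla^2\Phi_s=x\cdot Sx/15$. Therefore
$W_s^S=5(\frac13-\frac2{15})Sx=Sx$ there.
\end{proof}

\begin{lemma}[A compactly supported corrector]\label{cell}
Let $R\ge Mr/2$ and $\eps=(r/R)^3$. There are fields $w_R^S\in H$, equal to
$Sx$ in $B_r$ and to $0$ outside $B_R$, such that
\begin{equation}\label{energy}
\big|\ip{w_R^S}{w_R^T}-5|B_r|\,S:T\big|\le C\eps|B_r|\,|S|\,|T|
\end{equation}
and, for every $\phi\in H$ with $D\phi=0$ in $B_r$,
\begin{equation}\label{defect}
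|\ip{w_R^S}\phi|\le C(\eps|B_r|)^{1/2}\,|S|\,\|\nabla\phi\|_{L^2(B_R)}.
\end{equation}
\end{lemma}

\begin{proof}
Define $m\in(r,R)$ by $m^2=\frac12(r^2+R^2)$, put $a=(r/m)^3\le3\eps$, and set
\[
w_R^S=\frac1\gamma\big(W_r^S-2a\,W_m^S+\eps\,W_R^S\big),\qquad
\gamma=1-2a+\eps .
\]
The number $\gamma=r^3(r^{-3}-2m^{-3}+R^{-3})$ is positive, because
$t\mapsto t^{-3/2}$ is strictly convex. It is a continuous function of
$R/r\in[M/2,\infty)$, and $|\gamma-1|\le7\eps$. Hence $\gamma\ge1/C$.

By Lemma~\ref{einstein}, $w_R^S=Sx$ in $B_r$. For $|x|>R\ge s$, the quantity
$s^{-3}\Phi_s(x)$ is an affine function of $s^2$. Its second difference at the
equally spaced values $r^2,m^2,R^2$ is therefore zero. In other words,
$\Phi_r-2a\Phi_m+\eps\Phi_R=0$ outside $B_R$, and so $w_R^S=0$ there.

Lemma~\ref{einstein} gives $\ip{W_s^S}{W_{s'}^T}=5|B_{\min(s,s')}|\,S:T$.
Since $a|B_m|=\eps|B_R|=|B_r|$,
\begin{align*}
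\gamma^2\ip{w_R^S}{w_R^T}
&=5\big[(1-4a+2\eps)|B_r|+(4a^2-4a\eps)|B_m|+\eps^2|B_R|\big]\,S:T\\
&=5(1-\eps)|B_r|\,S:T .
\end{align*}
Together with the bounds on $\gamma$, this proves \eqref{energy}.

If $D\phi=0$ in $B_r$, then $\ip{W_r^S}\phi=0$ by \eqref{five}.
For the other two terms, \eqref{five} and the Cauchy--Schwarz inequality give
\[
|\ip{w_R^S}\phi|\le\frac{5(2a+\eps)}{\gamma}\,|B_R|^{1/2}\,|S|\,
\|\nabla\phi\|_{L^2(B_R)} .
\]
This is \eqref{defect}, because $2a+\eps\le7\eps$ and
$\eps|B_R|^{1/2}=(\eps|B_r|)^{1/2}$.
\end{proof}

\section{Many balls}\label{many}

Let $P_n$ be the orthogonal projection of $H$ onto $H_n$, and let $Q_n=I-P_n$.
For $\psi\in H\cap C^1(\R^3)$ put
\[
N_n(\psi)=\Big(\frac1n\sum_i\eps_i\,|D\psi(x_i)|^2\Big)^{1/2}.
\]

\begin{proposition}\label{key}
Assume \eqref{A0} and \eqref{B1}. For fixed $\psi,\varphi\in H\cap C^1(\R^3)$,
as $n\to\infty$,
\[
\Big|\ip{Q_n\psi}\varphi-5\lambda\int\rho\,D\psi:D\varphi\Big|
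\le C\lambda\,N_n(\psi)N_n(\varphi)+o(1).
\]
\end{proposition}

\begin{proof}
Place one corrector in each cell:
\[
\psi_n(x)=\sum_i w_{R_i}^{D\psi(x_i)}(x-x_i).
\]
Define $\varphi_n$ from $\varphi$ in the same way.

\medskip\noindent
\emph{Step 1: $\|Q_n(\psi-\psi_n)\|\to0$.}
The Taylor remainders
\[
g_i(y)=\psi(x_i+y)-\psi(x_i)-\nabla\psi(x_i)y
\]
are $C^1$, divergence-free and zero at $y=0$. Since $\nabla\psi$ is uniformly
continuous on compact sets,
$\omega_n:=\max_i\sup_{B_{Mr/2}}|\nabla g_i|\to0$.
We cut them off using Poincar\'e's vector potential:
\[
A_i(y)=\int_0^1t\,g_i(ty)\times y\,dt,\qquad
\curl A_i(y)=\int_0^1\frac d{dt}\big(t^2g_i(ty)\big)\,dt=g_i(y).
\]
Fix $\chi\in C_c^\infty(B_{M/2})$ with $\chi=1$ on $B_1$, write
$\chi_r=\chi(\cdot/r)$, and set
\[
\zeta_i=\curl(\chi_rA_i)=\chi_r\,g_i+\nabla\chi_r\times A_i .
\]
This field is divergence-free, supported in $B_{Mr/2}$ and equal to $g_i$ in
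$B_r$. On $B_{Mr/2}$ we have $|g_i|+|\nabla A_i|\le Cr\omega_n$ and
$|A_i|\le Cr^2\omega_n$, so $|\nabla\zeta_i|\le C\omega_n$.

By \eqref{B1}, the terms of $\zeta=\sum_i\zeta_i(\cdot-x_i)$ have disjoint
supports. Hence $\|\zeta\|^2\le C\lambda\omega_n^2$. In $x_i+B_r$,
\[
\psi-\psi_n-\zeta=\psi(x_i)+\big(\nabla\psi(x_i)-D\psi(x_i)\big)(x-x_i),
\]
which is a rigid motion. So $\psi-\psi_n-\zeta\in H_n$, and
$\|Q_n(\psi-\psi_n)\|=\|Q_n\zeta\|\le\|\zeta\|\to0$.

\medskip\noindent
\emph{Step 2: Pythagoras.}
Step 1 also applies to $\varphi$, and $Q_n\psi$, $Q_n\varphi$ are bounded in
$H$. Therefore
\begin{equation}\label{pyth}
\begin{aligned}
\ip{Q_n\psi}\varphi=\ip{Q_n\psi}{Q_n\varphi}
&=\ip{Q_n\psi_n}{Q_n\varphi_n}+o(1)\\
&=\ip{\psi_n}{\varphi_n}-\ip{P_n\psi_n}{P_n\varphi_n}+o(1).
\end{aligned}
\end{equation}
The cells are disjoint and $|B_r|=\lambda/n$. So \eqref{energy} and the
Cauchy--Schwarz inequality give
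\[
\Big|\ip{\psi_n}{\varphi_n}-\frac{5\lambda}n\sum_iD\psi(x_i):D\varphi(x_i)\Big|
\le C\lambda\,N_n(\psi)N_n(\varphi).
\]
By \eqref{A0}, $\frac1n\sum_iD\psi(x_i):D\varphi(x_i)\to\int\rho\,D\psi:D\varphi$.

For the second scalar product, note that $P_n\psi_n$ is rigid in every
particle. We can thus apply \eqref{defect} to it in every cell:
\begin{align*}
\|P_n\psi_n\|^2=\ip{\psi_n}{P_n\psi_n}
&\le C\sum_i\Big(\frac{\lambda\eps_i}n\Big)^{1/2}|D\psi(x_i)|\,
   \|\nabla P_n\psi_n\|_{L^2(x_i+B_{R_i})}\\
&\le C\lambda^{1/2}N_n(\psi)\,\|P_n\psi_n\|.
\end{align*}
Hence $\|P_n\psi_n\|\le C\lambda^{1/2}N_n(\psi)$, and likewise for $\varphi$.
So $|\ip{P_n\psi_n}{P_n\varphi_n}|\le C\lambda N_n(\psi)N_n(\varphi)$.
Inserting these bounds in \eqref{pyth} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Constants now have the dependence stated in the theorem.
Let $p'=p/(p-1)\in[2,\infty)$.

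\paragraph{Proof of \eqref{grad}.}
Let $v=\mathcal U*f$ be the flow without particles. Since
$|\nabla\mathcal U|\le C|x|^{-2}$, we have $\nabla\mathcal U\in L^1+L^2$.
As $f\in L^\infty\cap L^2$, the gradient $\nabla v$ is continuous and bounded.
Thus $v\in H\cap C^1$ and $\|v\|+\|\nabla v\|_{L^\infty}\le C$.

Equation \eqref{un} says that $u_n=P_n(\mathcal U*f_n)$. Hence
$\|u_n-P_nv\|\le C\|f_n-f\|_{L^{6/5}}\to0$. Along a subsequence with
$u_n\rightharpoonup u$, it follows that $Q_nv\rightharpoonup v-u$.

Let $\varphi\in H\cap C^1$. By H\"older's inequality and $\eps_i\le1$,
\[
N_n(v)\le C\Big(\frac1n\sum_i\eps_i\Big)^{\frac12},\qquad
N_n(\varphi)\le\Big(\frac1n\sum_i\eps_i\Big)^{\frac12-\frac1{p'}}
\Big(\frac1n\sum_i|D\varphi(x_i)|^{p'}\Big)^{\frac1{p'}} .
\]
By \eqref{A0}, the last factor tends to $\|D\varphi\|_{L^{p'}(\rho\,dx)}$.
Proposition~\ref{key} with $\psi=v$ therefore yields
\begin{equation}\label{first}
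\Big|\ip{v-u}\varphi-5\lambda\int\rho\,Dv:D\varphi\Big|
\le C\lambda\kappa^{1/p}\,\|D\varphi\|_{L^{p'}(\rho\,dx)} .
\end{equation}

Equation \eqref{uE} says that $\ip{v-u_E}\phi=5\lambda\int\rho\,Du_E:D\phi$ for
all $\phi\in H$. Taking $\phi=u_E$ gives $\|u_E\|\le\|v\|$. Taking
$\phi=v-u_E$ then gives $\|v-u_E\|\le C\lambda$. Consequently
\begin{equation}\label{second}
\begin{aligned}
\Big|\ip{v-u_E}\varphi-5\lambda\int\rho\,Dv:D\varphi\Big|
&=5\lambda\Big|\int\rho\,D(u_E-v):D\varphi\Big|\\
&\le C\lambda^2\,\|D\varphi\|_{L^2(\rho\,dx)} .
\end{aligned}
\end{equation}
Since $\rho$ is a bounded probability density,
$\|D\varphi\|_{L^2(\rho\,dx)}\le\|D\varphi\|_{L^{p'}(\rho\,dx)}
\le C\|\nabla\varphi\|_{L^{p'}}$. Combining \eqref{first} and \eqref{second},
we obtain
\[
|\ip{u-u_E}\varphi|\le C(\lambda\kappa^{1/p}+\lambda^2)\,\|\nabla\varphi\|_{L^{p'}} .
\]
Given a matrix field $G\in C_c^\infty(\R^3)$, take
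$\varphi=-\mathcal U*\dv G$. By (F2),
\[
\Big|\int G:\nabla(u-u_E)\Big|=|\ip{u-u_E}\varphi|
\le C(\lambda\kappa^{1/p}+\lambda^2)\,\|G\|_{L^{p'}} .
\]
Since $G$ is arbitrary, \eqref{grad} follows.

\paragraph{Proof of \eqref{vel}.}
Choose a subsequence along which $\|u_n-u_E\|_{L^q(K)}$ tends to its upper
limit and $u_n$ converges weakly in $H$ to some $u$. Since $q<6$, the
convergence is strong in $L^q(K)$. By H\"older's inequality and (F1),
\[
\limsup_{n\to\infty}\|u_n-u_E\|_{L^q(K)}=\|u-u_E\|_{L^q(K)}
\le C'\|\nabla(u-u_E)\|_{L^p(\R^3)} .
\]
Now apply \eqref{grad}.

\paragraph{Proof of \eqref{kappa}.}
We have $8nr^3=6\lambda/\pi$. So $\eps_i\ge\tau$ means that $x_i$ has a
neighbour within distance $\eta n^{-1/3}$, where
$\eta=(6\lambda/(\pi\tau))^{1/3}$. By \eqref{B2},
\[
\frac1n\sum_i\eps_i=\int_0^1\frac{\#\{i:\eps_i\ge\tau\}}n\,d\tau
\le\lambda+C_0\int_\lambda^1\Big(\frac{6\lambda}{\pi\tau}\Big)^{\alpha/3}d\tau .
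\]
The right-hand side is $O(\lambda^{\alpha/3})$ if $\alpha<3$,
$O(\lambda|\log\lambda|)$ if $\alpha=3$, and $O(\lambda)$ if $\alpha>3$.
This proves Theorem~\ref{main}, and with it Theorem~A. \qed

\paragraph{Remarks.}
Assumption \eqref{B2} enters only in the last display. By Fatou's lemma, it is
enough that for each $\eta$ the proportion of indices counted in \eqref{B2} has
upper limit at most $C_0\eta^\alpha$ as $n\to\infty$. More generally,
\eqref{grad} and \eqref{vel} give Einstein's formula with error $o(\lambda)$
whenever $\kappa\to0$ as $\lambda\to0$.

We have kept \eqref{B1} and the spherical shape, exactly as in Theorem~A. The
relaxations of \eqref{B1} discussed in \cite[Section~5]{GH} and \cite{DG} are
not treated here, and we do not claim that our exponents are optimal.

\end{document}
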